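# A volume law for the interface free energy of Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy difference between periodic and antiperiodic boundary conditions is studied rigorously below the mean-field transition temperature. For a finite-dimensional spin glass with a large interaction range, its large deviations are determined exactly in a window set by the length of the sample. They depend on the volume but not on the shape. Its variance grows as a power of the number of spins, with an exponent between 1/4 and 7/15. For infinite range the exponent is exactly 1/3, and the amplitude and limiting distribution are identified.

---

The stiffness of a spin glass is measured by the root mean square change $\delta F\sim L^\theta$ of its free energy when periodic (P) boundary conditions are replaced by antiperiodic (AP) ones [1]. Aspelmeier, Moore and Young [2] predicted that above six dimensions $\delta F$ scales as $(\text{volume})^\mu$, whatever the shape of the sample. Here $\mu$ is the exponent of the free energy fluctuations in the Sherrington–Kirkpatrick (SK) model. They suggested $\mu=1/4$, and later work [3,4] adopted the value $1/6$ indicated by Ref. [5]. These replica calculations assume that the P and AP states have zero overlap, and they identify a divergent zero mode with the SK fluctuations. The SK side has recently been put on a rigorous footing [6–8], but those results concern one free energy, and a difference of two could be much smaller. For the interface, the rigorous results known to us are the upper bound $\theta\le(d-1)/2$ [1,9] and lower bounds conditional on the existence of incongruent states [10].

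In this paper we treat a spin model whose replica action is a lattice form of that of Ref. [2]. We prove an exact volume law for the large deviations, Eqs. (20) and (21), and the vanishing of the mixed overlap, Eq. (23). We also obtain power-law bounds on $\delta F$, Eq. (25), which exclude $\mu=1/4$. For infinite range we find the exact asymptotics, Eq. (28). The SK results of the preprints [6–8] are used as inputs and are stated where needed.

Consider a torus of $V=M^{d-1}L$ cells, with $M,L\ge3$. Each cell $v$ holds $N$ spins $\sigma_{vi}=\pm1$, so there are $\mathcal N=NV$ spins. Put $\eta_{vw}=-1$ on the nearest-neighbor edges crossing one plane normal to the direction of length $L$, and $\eta_{vw}=1$ on all other edges. For fixed $\kappa>0$ define two positive definite matrices by

$$
u\cdot K_P^{-1}u=\sum_vu_v^2+\kappa\sum_{\langle vw\rangle}(u_v-u_w)^2,\qquad
u\cdot K_{AP}^{-1}u=\sum_vu_v^2+\kappa\sum_{\langle vw\rangle}(u_v-\eta_{vw}u_w)^2. \tag{1}
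$$

The random walk expansion gives $K_{P,AP}=K^+\pm K^-$, where $K^\pm_{vw}\ge0$ collect the walks that cross the plane an even or odd number of times. These kernels decay exponentially on a scale independent of $M$ and $L$, and $K_P\mathbf 1=\mathbf 1$. With independent standard Gaussians $g^\pm$, let

$$
H_{P,AP}(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{vi,wj}\Big(\sqrt{K^+_{vw}}\,g^+_{vi,wj}\pm\sqrt{K^-_{vw}}\,g^-_{vi,wj}\Big)\sigma_{vi}\sigma_{wj}, \tag{2}
$$

and $Z_{P,AP}=\sum_\sigma e^{H_{P,AP}(\sigma)}$. Thus AP reverses the bonds that cross the plane. In terms of the overlaps $R_v=N^{-1}\sum_i\sigma_{vi}\tau_{vi}$, each Hamiltonian has covariance $\frac12N\beta^2R\cdot K_PR$, and their cross-covariance is $\frac12N\beta^2R\cdot K_{AP}R$. Replicating would give an SK action in each cell plus a gradient term that is antiperiodic in the mixed sector, with $1/N$ as the loop parameter.

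The variable $\Delta=\ln Z_P-\ln Z_{AP}$ is symmetrically distributed, and $\beta^2\delta F^2=\mathbb E\Delta^2$. Throughout, $\beta>1$ is fixed and $N$ is large. The positive constants $c,C$ may change from line to line, but depend only on $\beta,\kappa,d$. The geometry enters through the lowest antiperiodic mode:

$$
\sum_{\langle vw\rangle}(u_v-\eta_{vw}u_w)^2\ge4\sin^2\!\Big(\frac{\pi}{2L}\Big)\sum_vu_v^2\ge\frac4{L^2}\sum_vu_v^2. \tag{3}
$$

We first collect the SK inputs. For a bounded function $x\ge0$ on $[0,1]$, the Parisi functional is [11]

$$
\mathcal P(x)=\sup_{|u|\le1}\mathbb E\Big[\ln2\cosh\Big(\beta B_1+\beta^2\!\int_0^1\! xu\,dq\Big)-\frac{\beta^2}2\int_0^1\! x\,(u^2+q)\,dq\Big], \tag{4}
$$

where $u$ is adapted to the Brownian motion $B$. Equivalently, $\mathcal P(x)=\Phi(0,0)-\frac{\beta^2}2\int qx\,dq$, where $\partial_q\Phi=-\frac{\beta^2}2(\Phi''+x\Phi'^2)$ and $\Phi(1,h)=\ln2\cosh h$.

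Let $x_n$ minimize $\mathcal P$ among distribution functions with $x\ge n$. Write $P_n=\mathcal P(x_n)$ and $e(n)=P_n-P_0$. Lopatto [6] proved that the measure $dx_0$ has support $[0,q_*]$, with a smooth density on $[0,q_*)$ and its only atom at $q_*$. Aronow and Lopatto [7] proved that, for small $q$ and $n$,

$$
cq\le x_0(q)\le Cq,\qquad cn^5\le e(n)\le Cn^5. \tag{5}
$$

Let $\phi_{SK}(n)=(nN)^{-1}\ln\mathbb EZ^n$ for the $N$-spin SK model with covariance $\frac12N\beta^2R^2$. Their Theorems 1.1 and 1.4 give

$$
\phi_{SK}(n)\ge P_n-CN^{-2/3}n^{-1/3}\quad(0<n\le\tfrac12),\qquad \phi_{SK}(0)\ge P_0-CN^{-2/3}. \tag{6}
$$

We also use the standard regularity of $\Phi$ for distribution functions $x$ [11]. It is even in $h$, with $|\Phi'|\le1$ and $0<\Phi''\le1$. Its $h$-derivatives are uniformly bounded and jointly continuous in $(q,h)$ and $x\in L^1$.

Let $dh_q=\beta\,dB_q+\beta^2x\Phi'(q,h_q)\,dq$, with $h_0=0$. Then $a^x_q=\Phi'(q,h_q)$ is a martingale, with $da^x_q=\beta\Phi''dB_q$ and endpoint $a^x=\tanh h_1$. Put $A_x(q)=\mathbb E(a_q^x)^2-q$, and abbreviate $A_{x_n}$ to $A_n$. We have $A_x(0)=0$, and Itô's formula gives

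$$
A_x''(q)=\beta^4\,\mathbb E\big[\Phi'''^2-2x\Phi''^3\big]=(k_1+o(1))\,q-(k_2+o(1))\,x(q) \tag{7}
$$

as $q\to0$ and $x\to x_0$, with $k_2>0$. The second form holds because $\Phi'''$ is odd in $h$.

We shall need the response of $\mathcal P$ to changes that are not monotone. Let $x$ be a distribution function, let $0\le x+\delta\le2$, and put $D(q)=\int_q^1\delta$. We claim that

$$
0\le\mathcal P(x+\delta)-\mathcal P(x)-\frac{\beta^2}2\int_0^1\delta A_x\,dq\le C\|D\|_2^2, \tag{8}
$$

where the upper bound requires $\|D\|_\infty\le c$. For $x=x_0$ the zero on the left may be replaced by $c\|D\|_2^2$.

For the lower bound, use the control $u_q=a^x_q$ in $\mathcal P(x+\delta)$. The argument of the cosh becomes $h_1+U$, where $U=\beta^2\int D\,da^x$ is bounded. The middle expression in (8) is therefore at least $c\,\mathbb E[U^2/\cosh^2h_1]$. For $x=x_0$ we have $\mathbb EU^2\ge c\|D\|_2^2$ and $\mathbb EU^4\le C\|D\|_2^4$. The improved bound then follows from

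$$(\mathbb EU^2)^2\le\mathbb E[U^2/\cosh^2h_1]\,\big(\mathbb EU^4\;\mathbb E\cosh^4h_1\big)^{1/2}.$$

For the upper bound, write $\ln2\cosh h=\max_{|a|\le1}[ah+\Sigma(a)]$, where the entropy $\Sigma$ obeys $\Sigma''\le-1$. Optimizing over $u$ in (4) gives the martingale form of the functional (compare Ref. [12]):

$$
\mathcal P(x)=\sup_{|a|\le1}\mathcal G(x,a),\qquad
\mathcal G(x,a)=\mathbb E[\Sigma(a)+\beta aB_1]+\frac{\beta^2}2\int_0^1 x\,(\mathbb Ea_q^2-q)\,dq. \tag{9}
$$

Here $a$ is a function of the Brownian path, and $a_q$ is its conditional mean at time $q$. In particular, $\mathcal P$ is convex and Lipschitz in $L^1$, and $e$ is convex.

Set $y_q=\beta B_q+\beta^2\int_0^qx(s)a_s\,ds$. Itô's formula for $\Phi(q,y_q)$, followed by Gronwall's inequality for $y-h$, gives

$$
\mathcal P(x)-\mathcal G(x,a)\ge\tfrac12\mathbb E(a-\tanh y_1)^2+\frac{\beta^2}2\int_0^1 x\,\mathbb E\big(a_q-\Phi'(q,y_q)\big)^2dq\ge c\|w\|^2, \tag{10}
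$$

where $w=a-a^x$ and $\|w\|^2=\mathbb Ew^2$. On the other hand, $\mathbb Ew_q^2$ increases with $q$, so integration by parts gives

$$
\int_0^1\delta\,\mathbb E\big[a_q^2-(a_q^x)^2\big]dq=2\,\mathbb E\Big[w\!\int_0^1\! D\,da^x\Big]+\int_0^1\delta\,\mathbb Ew_q^2\,dq\le2\beta\|w\|\|D\|_2+\|D\|_\infty\|w\|^2. \tag{11}
$$

Combining (10) with (11) and maximizing over $\|w\|$ proves (8). The same two inequalities show that $\|a^{x+\delta}-a^x\|\le C\|D\|_2$.

Equation (8) contains the usual optimality condition. Write $x_n(q)=n+(1-n)\nu_n[0,q]$. Then the probability measure $\nu_n$ is supported on the minimizers of $q\mapsto\int_q^1A_n$. Consequently $A_0=0$ on $[0,q_*]$, and $\int_0^bA_0\le0$ for every $b$. By (5) and (7), $x_0(q)=(k_1/k_2+o(1))q$ with $k_1>0$.

We can now compare $x_n$ with $x_0$. From here on, $D(q)=\int_q^1(x_n-x_0)$. There is a constant $0<\ell<q_*/3$ such that, for small $n$,

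$$\|D\|_2\le Cn^{5/2},\qquad\|D\|_\infty\le Cn^{5/3}, \tag{12a}$$

$$|x_n-x_0|\le Cn\quad\text{on }[0,2\ell], \tag{12b}$$

$$|A_n-A_0|\le Cn^{5/2}\ \text{ on }[0,1],\qquad|A_n(q)|\le Cn^2q\ \text{ on }[0,\ell], \tag{12c}$$

$$x_0\le\tfrac74x_n\quad\text{on }[0,\ell]. \tag{12d}$$

The first bound in (12a) follows from (5) and (8), since the first variation at $x_0$ is nonnegative. The second follows because $|D'|\le1$.

For (12b), let $\gamma=|x_n(q)-x_0(q)|$. The function $x_n$ is monotone, while $x_0$ is Lipschitz on $[0,3\ell]$ and vanishes at $0$. Hence $D'$ has one sign, and modulus at least $\gamma/2$, on an interval of length $c\gamma$ adjacent to $q$. This gives $\|D\|_2^2\ge c\gamma^5$.

For (12c), the bound $\|a^{x_n}-a^{x_0}\|\le Cn^{5/2}$ implies $|A_n-A_0|\le Cn^{5/2}(\sqrt q+n^{5/2})$. This proves the first statement, and the second for $q\ge n$. On $[0,n]$ we have $|A_n''|\le Cn$ by (7) and (12b). Since $A_n(0)=0$ and $|A_n(n)|\le Cn^3$, it follows that $|A_n'|\le Cn^2$ there.

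For (12d), fix $0<q\le\ell$, and let $t$ be the infimum of the part of the support of $\nu_n$ lying above $q$. By (12b), $t\le2\ell$. Optimality gives $A_n(t)=0$ and $A_n'(t)\le0$. Moreover $x_n\le x_n(q)$ on $[0,t)$, and $x_n\to x_0$ in $L^1$ by (12a) and monotonicity. Thus

$$0\ge tA_n'(t)-A_n(t)=\int_0^tsA_n''(s)\,ds\ge(k_1-o(1))\frac{t^3}3-(k_2+o(1))\,x_n(q)\frac{t^2}2 .$$

Hence $x_n(q)\ge(\frac23-o(1))x_0(q)$, which proves (12d) once $\ell$ and $n$ are small. These estimates also give $c(n+q)\le x_n(q)\le C(n+q)$ on all of $[0,1]$.

We now turn to $\mathbb EZ_P^nZ_{AP}^m$, for real $0<m\le n\le\frac12$. Put $\epsilon=m/n$. For each of the $(N+1)^V$ possible overlap profiles $r$, define

$$Y_r=\sum_\sigma e^{H_P(\sigma)}\Big(\sum_{\tau:\,R(\sigma,\tau)=r}e^{H_{AP}(\tau)}\Big)^{\epsilon},\qquad b=K_{AP}\,r\in[-1,1]^V .$$

Fractional powers are subadditive, so $Z_P^nZ_{AP}^m\le\sum_rY_r^n$.

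Take nondecreasing functions $z_1,z_2\le1$ and $z$ on $[0,1]$ such that

$$
1\le\zeta:=\frac z{n+m}\le\min\Big(\frac{z_1}n,\frac{z_2}m\Big). \tag{13}
$$

Let $z_i^{b_v}$ equal $z$ on $[0,|b_v|)$ and $z_i$ on $[|b_v|,1]$. Let $I_{vw}$ be the interval between $b_v$ and $\eta_{vw}b_w$. The central inequality is

$$
\frac1N\ln\mathbb EY_r^n\le\sum_v\big[n\mathcal P(z_1^{b_v})+m\mathcal P(z_2^{b_v})\big]-\frac{\beta^2\kappa}4\sum_{\langle vw\rangle}\iint_{I_{vw}^2}S(|q|\wedge|q'|)\,dq\,dq', \tag{14}
$$

where $S=(n+m)z-nz_1-mz_2$ acts as a stiffness for the mixed overlap.

The proof uses Guerra's interpolation. Talagrand extended that method to coupled copies and to fractional moments [13], and Franz and Toninelli applied it to overlap profiles [14]. Locking two copies together up to their mutual overlap is an idea of Franz, Parisi and Virasoro [15]. By continuity it suffices to treat step functions on a common partition containing all the $|b_v|$.

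Give each pair $(\sigma_{vi},\tau_{vi})$ its own Gaussian fields $(h^1_{vi},h^2_{vi})$. They are built from independent increments of variance $\beta^2dq$ on the intervals $dq$ of the partition, and each increment is assigned an exponent. For $q<|b_v|$ the two fields share one increment, up to the sign of $b_v$, with exponent $\zeta(q)$. For $q\ge|b_v|$ they have separate increments, with exponents $z_1(q)/n$ and $z_2(q)/m$. Assign exponent $1$ to the couplings, $1/n$ to $\sigma$, and $1/m$ to $\tau$.

List all these stages in order of increasing exponent, $1=\zeta_0\le\dots\le\zeta_p=1/m$, with the couplings first and $\tau$ last. Start from

$$X=\sqrt t\,\big[nH_P(\sigma)+mH_{AP}(\tau)\big]+\sqrt{1-t}\,\big[n\,h^1\!\cdot\sigma+m\,h^2\!\cdot\tau\big].$$

Apply $X\mapsto\zeta_j^{-1}\ln\int e^{\zeta_jX}$ for $j=p,\dots,0$, where the integral is the Gaussian average or spin sum of stage $j$. The sum over $\tau$ is restricted to $R(\sigma,\tau)=r$. Call the result $\psi(t)$, so that $\psi(1)=\ln\mathbb EY_r^n$.

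Let $\Gamma$ be the covariance of the first bracket between two pairs of configurations. Let $\Gamma_j$ be that of the second bracket, counting only the increments up to stage $j$. Gaussian integration by parts gives

$$
2\psi'(t)=\zeta_p\langle\Gamma-\Gamma_p\rangle_p-\sum_{j<p}(\zeta_{j+1}-\zeta_j)\langle\Gamma-\Gamma_j\rangle_j . \tag{15}
$$

In $\langle\cdot\rangle_j$, two samples are drawn with the normalized weights of the recursion. They agree through stage $j$ and are independent afterwards.

Let $\beta^2\xi^1_j$, $\beta^2\xi^2_j$ and $\beta^2\pi_j$ be the vectors of field variances and covariances accumulated through stage $j$. Completing the square in each of the four overlaps gives $\Gamma-\Gamma_j\ge-\frac12N\beta^2\Theta_j$, where

$$\Theta_j=n^2\,\xi^1_j\cdot K_P^{-1}\xi^1_j+m^2\,\xi^2_j\cdot K_P^{-1}\xi^2_j+2nm\,\pi_j\cdot K_{AP}^{-1}\pi_j .$$

Equality holds in $\langle\cdot\rangle_p$, because $\xi_p^{1}=\xi_p^2=K_P\mathbf 1$ and $\pi_p=K_{AP}r$. Therefore

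$$\psi(1)\le\psi(0)-\tfrac14N\beta^2\sum_{j\ge1}\zeta_j(\Theta_j-\Theta_{j-1}).$$

In $\psi(0)$ we drop the restriction on $\tau$, after which the recursion factorizes over sites. By (13), the shared increments at a site precede the separate ones. The separate increments generate the Parisi recursions for $z_1$ and $z_2$. At each shared increment, Hölder's inequality gives

$$\zeta^{-1}\ln\mathbb Ee^{\zeta(nU_1+mU_2)}\le nz^{-1}\ln\mathbb Ee^{zU_1}+mz^{-1}\ln\mathbb Ee^{zU_2}.$$

The on-site part of (1) contributes $-\frac{\beta^2}2\int q\,(nz_1^{b_v}+mz_2^{b_v})\,dq$ per spin. Together these give the first sum in (14).

It remains to evaluate the gradient part of (1). On an edge with $|b_w|\le|b_v|$, the differences accumulated up to exponent $\lambda$ are

$$\xi^1_v-\xi^1_w=\int_{|b_w|}^{|b_v|}\mathbf 1\{\zeta(q)\le\lambda<z_1(q)/n\}\,dq,\qquad|\pi_v-\eta_{vw}\pi_w|=\int_{I_{vw}}\mathbf 1\{\zeta(|q|)\le\lambda\}\,dq .$$

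The first vanishes at both ends of the range of $\lambda$. Since $z_1/n-\zeta\ge0$, and $I_{vw}$ contains $[|b_w|,|b_v|]$ or its mirror image,

$$\int\lambda\,d(\xi_v^1-\xi_w^1)^2=-\int(\xi_v^1-\xi_w^1)^2d\lambda\ge-\iint_{I_{vw}^2}\Big(\frac{z_1}n-\zeta\Big)(|q|\wedge|q'|)\,dq\,dq'.$$

The same holds for $\xi^2$, with $z_2/m$ in place of $z_1/n$. For the mixed term,

$$\int\lambda\,d(\pi_v-\eta_{vw}\pi_w)^2=\iint_{I_{vw}^2}\zeta(|q|\vee|q'|)\,dq\,dq'\ge\iint_{I_{vw}^2}\zeta(|q|\wedge|q'|)\,dq\,dq'.$$

Adding the three with weights $n^2$, $m^2$ and $2nm$ produces $S$, and proves (14).

Put $\phi(n)=(n\mathcal N)^{-1}\ln\mathbb EZ_P^n$. The same interpolation without the AP copy gives $\phi(n)\le P_n$. If instead we interpolate from independent SK cells to $K_P$, the derivative is a positive multiple of $\langle R\cdot(1-K_P)R\rangle\ge0$. Hence

$$
\phi_{SK}(n)\le\phi(n)\le P_n\qquad(0\le n\le\tfrac12). \tag{16}
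$$

We use (14) twice, first with $m=n$. Choose $C_0\ge1$ so that $x_n\le C_0n$ on $[0,n]$, and take

$$z_1=z_2=x_n,\qquad z=\max\{x_n,\min(2x_n,2C_0n)\}.$$

Condition (13) holds. The difference $z-x_n$ lies between $0$ and $Cn$, is at least $n$ on $[0,n]$, and vanishes beyond $q=Cn$.

Let $\chi(b)$ be $b$ truncated to $[-n,n]$. Equations (8) and (12c) give $\mathcal P(z_i^b)\le P_n+Cn^3\chi(b)^2$. Since $S\ge2n^2\mathbf 1_{[0,n]}$, each double integral in (14) is at least $2n^2[\chi(b_v)-\eta_{vw}\chi(b_w)]^2$. By (3), the gradient term dominates when $n\le c/L$, and then

$$
\frac1N\ln\mathbb EY_r^n\le2nVP_n-\frac{cn^2}{L^2}\sum_v\chi(b_v)^2\qquad(m=n). \tag{17}
$$

The second choice is for small $\epsilon$:

$$z_1=x_n,\qquad z_2=(1-\epsilon)x_0+\epsilon x_n,\qquad z=(1+\epsilon)x_n .$$

Again (13) holds, and now $S\ge m(2x_n-x_0)$. Up to $O(\epsilon)$, the function $z_2^b$ equals $x_n$ below $|b|$ and $x_0$ above. Applying (8) about $x_n$ and about $x_0$, we bound the on-site term by $nP_n+m[P_0+u(|b|)+C\epsilon]$, where

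$$u(b)=\frac{\beta^2}2\int_0^b\big[x_nA_n+(x_n-x_0)A_0\big]dq+C\int_0^b[D(q)-D(b)]^2dq .$$

We claim that $u(b)\le Cn^2G(b)^2$, with $G(b)=b\sqrt{n+|b|}$. For $b\le\ell$ this follows directly from (12b) and (12c). For $b>\ell$ it suffices to show $u(b)\le Cn^{5/2}$. The second integral is $O(n^{10/3})$ by (12a). In the first, replacing $A_n$ by $A_0$ costs $O(n^{5/2})$ and leaves the integrand $A_0+2(x_n-x_0)A_0$, because $x_0=1$ wherever $A_0\ne0$. We know that $\int_0^bA_0\le0$. The other term vanishes unless $b>q_*$, in which case

$$\Big|\int_{q_*}^b(x_n-x_0)A_0\,dq\Big|=\Big|\int_{q_*}^b[D(q)-D(b)]A_0'\,dq\Big|\le C\|D\|_2 .$$

Here $|D(q)-D(b)|\le|D(q)|$, since $x_n-x_0$ has one sign above $q_*$. This proves the claim.

For the gradient term, (12d) gives

$$2x_n-x_0\ge c(n+q)+(x_n-x_0)\mathbf 1_{[\ell,1]}.$$

Let $\bar b=\max(|b_v|,|b_w|)$. At least a quarter of $I_{vw}$ has $|q|\ge\bar b/2$, so the first piece contributes at least $c(n+\bar b)|I_{vw}|^2$ to the double integral. The second piece contributes nothing unless $\bar b>\ell$. In that case its modulus is at most $8\|D\|_\infty|I_{vw}|$, which half of the first contribution absorbs up to an error $Cn^{10/3}$. The double integral of $S/m$ is thus at least

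$$c\,[G(b_v)-\eta_{vw}G(b_w)]^2-Cn^2[G(b_v)^2+G(b_w)^2].$$

By (3), the $b$-dependent terms in the bound add up to at most $m(Cn^2-cL^{-2})\sum_vG(b_v)^2$. This is nonpositive for $n\le c/L$. Summing over $r$, we obtain

$$
\frac1{\mathcal N}\ln\mathbb EZ_P^nZ_{AP}^m\le nP_n+m(P_0+C\epsilon)+\frac{\ln(N+1)}N . \tag{18}
$$

In words, biasing the disorder toward an unusually low periodic free energy does not lower the antiperiodic one.

Negative moments are controlled by a theorem of Chen [16]: for a convex function $f$ of a Gaussian vector with finite exponential moments, $n^{-1}\ln\mathbb Ee^{nf}$ is convex on $\mathbb R$. As in Ref. [7], we evaluate $\phi'(0)\le[\phi(n)-\phi(0)]/n$ at $n=N^{-2/15}$. With (5), (6) and (16), this gives

$$
\frac{\operatorname{Var}\ln Z_P}{2\mathcal N}=\phi'(0)\le CN^{-8/15},\qquad\phi(-n)\ge P_0-CN^{-2/3}-CnN^{-8/15}\quad(n>0). \tag{19}
$$

We can now assemble the generating function of $\Delta$. For conjugate exponents $\alpha,\alpha'$, Hölder's inequality gives

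$$\mathcal N^{-1}\ln\mathbb Ee^{n\Delta}\le n[\phi(\alpha n)-\phi(-\alpha'n)].$$

Letting $N\to\infty$ and then $\alpha\downarrow1$ bounds the right side by $ne(n)$. For the converse, $\omega(m)=\mathcal N^{-1}\ln\mathbb EZ_P^nZ_{AP}^m$ is convex in $m$, so

$$\omega(-n)\ge\omega(0)-\epsilon^{-1}[\omega(\epsilon n)-\omega(0)].$$

Here $\omega(0)\to nP_n$ by (6) and (16). Using (18), and letting $\epsilon\to0$ after $N\to\infty$, we find

$$
\boxed{\ \lim_{N\to\infty}\frac1{\mathcal N}\ln\mathbb E\Big(\frac{Z_P}{Z_{AP}}\Big)^{n}=|n|\,\big(P_{|n|}-P_0\big)\asymp n^6,\qquad|n|\le\frac cL.\ } \tag{20}
$$

The convergence is uniform in $M$, and the limit depends on none of $M$, $L$, $d$ and $\kappa$.

The convex function $e$ is differentiable. Indeed, it is touched from above at $n$ by $n'\mapsto\mathcal P(n'+(1-n')\nu_n[0,\cdot\,])-P_0$, which is differentiable there by (8). The Gärtner–Ellis argument therefore gives

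$$
\boxed{\ \Pr(\Delta\ge\mathcal Ny)=e^{-\mathcal N[\mathcal I(y)+o(1)]},\qquad0<y\le cL^{-5},\ } \tag{21}
$$

as $N\to\infty$. Here $\mathcal I(y)=\sup_{0\le n\le1/2}n[y-e(n)]\asymp y^{6/5}$ is exactly the rate function of the SK free energy.

The sixth-power law also holds at finite $N$. Hölder's inequality gives

$$\mathbb EZ_P^{3n/2}\le\big[\mathbb E(Z_PZ_{AP})^n\big]^{3/4}\big[\mathbb Ee^{3n\Delta}\big]^{1/4}.$$

Convexity gives $e(3n/2)\ge\frac32e(n)$. From (6), (16) and (17) we then have

$$\frac1{4\mathcal N}\ln\mathbb Ee^{3n\Delta}\ge\tfrac34\,n\,e(n)-C\Big(\frac nN\Big)^{2/3}-\frac{\ln(N+1)}N .$$

The first term dominates for $n\ge CN^{-1/8}$. The upper bound with $\alpha=2$ is of the same order by (19), so

$$
c\,\mathcal Nn^6\le\ln\mathbb Ee^{n\Delta}\le C\mathcal Nn^6\qquad\text{for}\quad CN^{-1/8}\le n\le c/L. \tag{22}
$$

Equation (17) also justifies, for this model, the assumption on the mixed sector made in Refs. [2,4]. Fix the torus and $\rho>0$. If $\max_v|r_v|>\rho$, then $\max_v|b_v|>\rho/(1+4d\kappa)$. For a small enough fixed $n$, all such $r$ satisfy

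$$(nN)^{-1}\ln\mathbb EY_r^n\le2VP_0+CVn^5-cn^3/L^2<2VP_0 .$$

Meanwhile $N^{-1}\ln(Z_PZ_{AP})\to2VP_0$ in probability, and $Y_r/(Z_PZ_{AP})$ is the thermal probability of the profile $r$. There are only polynomially many profiles, so Markov's inequality gives

$$
\max_v|R_v(\sigma,\tau)|\longrightarrow0\quad\text{in probability as }N\to\infty, \tag{23}
$$

where $\sigma$ and $\tau$ are drawn from the P and AP Gibbs measures. Reversing one plane of bonds thus changes the state in every cell.

A large deviation estimate does not by itself determine typical values, since it might describe rare samples only. We close this gap by adapting to the difference $\Delta$ a log-concavity argument that Aronow and Lopatto [7] used for a single free energy.

Let $E$ be an independent exponential variable of mean one, and put $T(u)=\Pr(\Delta+E>u)$. Given the couplings, $t=\ln Z_P+E$ has density $Z_Pe^{-t}$ on $t\ge\ln Z_P$. Expand this factor $Z_P$ as a sum over $\sigma$. Gauge transformations preserve both partition functions and the law of the couplings, so every $\sigma$ contributes equally. Hence

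$$
T(u)=2^{\mathcal N}\int dt\;\mathbb E\Big[e^{H_P(\mathbf 1)-t}\,\mathbf 1\{\ln Z_P\le t,\ \ln Z_{AP}<t-u\}\Big]. \tag{24}
$$

Both logarithms are convex in the couplings $g$. The integrand, including the Gaussian density, is therefore jointly log-concave in $(g,t,u)$. Marginals of log-concave functions are log-concave [17], so $T$ is log-concave.

Now $T(0)\ge\frac12$ by symmetry. Chebyshev's inequality gives $T(u_0)\le1/(2e)$ for $u_0^2=2e(\beta^2\delta F^2+2)$. Log-concavity then implies $T(u)\le e^{1-u/u_0}$ for all $u\ge0$, whence $\mathbb Ee^{n\Delta}<4$ for $0\le n\le1/(2u_0)$. But at $n=CN^{-1/8}$, Eq. (22) gives $\ln\mathbb Ee^{n\Delta}\ge cN^{1/4}$. It follows that $u_0\ge cN^{1/8}$. Together with (19), this proves

$$
\boxed{\ cN^{1/4}\le\delta F^2\le CVN^{7/15}\qquad\text{for all }M\text{ and all }L\le cN^{1/8}.\ } \tag{25}
$$

On any fixed torus of cells, a law $\delta F\sim\mathcal N^\mu$ must therefore have $1/8\le\mu\le7/30<1/4$.

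The exponent can be fixed exactly when the interaction spans the sample. Put one spin on each site of the torus, with $L\ge3$ odd. Couple every pair by an independent centered Gaussian $J_{ij}$ of variance $\beta^2/V$, with $\beta$ absorbed in the couplings. The AP system has couplings $\eta_{ij}J_{ij}$, where $\eta_{ij}=-1$ if the shorter way from $i$ to $j$ crosses the plane, and $\eta_{ij}=1$ otherwise. The nonzero eigenvalues of the matrix $\eta$ are $M^{d-1}\sin(kL/2)/\sin(k/2)$, with $k$ an odd multiple of $\pi/L$. Thus $\|\eta\|\le\frac23V$.

The periodic system is now the SK model. The result of Ref. [8], used only here, is that $W_V=V^{-1/6}(\ln Z_P-\mathbb E\ln Z_P)$ converges in law to a nondegenerate variable $W$, and that $\operatorname{Var}W_V\to c_\beta\in(0,\infty)$. We show that the two boundary conditions produce independent copies of $W$. The method is a Fourier expansion in the disorder, in the spirit of Ref. [18].

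Let $f=V^{1/6}\varphi(W_V)$, where $\varphi(y)$ is $y$, $\cos ty$ or $\sin ty$, and let $\tilde f$ be another function of this kind. Constants may now depend on these choices. The variances are $O(V^{1/3})$. All derivatives of order $p\ge1$ in the couplings are bounded by $C_p$, since those of $\ln Z_P$ are cumulants of bounded variables.

Expand over graphs $G$ on the sites:

$$f=\sum_Gf_G(|J|)\prod_{e\in G}\operatorname{sgn}J_e .$$

By gauge invariance, only graphs with all degrees even occur. Taking differences in the signs of a set $H$ of $p$ edges, and using Parseval's identity, gives

$$
\sum_{G\supseteq H}\mathbb Ef_G^2\le C_p^2\prod_{e\in H}\mathbb EJ_e^2=O(V^{-p}). \tag{26}
$$

The weights $\mathbb E[f_G\tilde f_G]$ are invariant under permutations of the sites. Therefore

$$
\operatorname{Cov}\big(f(J),\tilde f(\eta J)\big)=\operatorname{Cov}(f_\emptyset,\tilde f_\emptyset)+\sum_{G\ne\emptyset}\mathbb E[f_G\tilde f_G]\;\bar\eta(G), \tag{27}
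$$

where $\bar\eta(G)$ is the average of $\prod_{e\in G}\eta_e$ over all relabelings of the sites.

The function $f_\emptyset$ is even in each $J_e$, so $|\partial_ef_\emptyset|\le C|J_e|$. The Gaussian Poincaré inequality then shows that the first term of (27) is $O(1)$. Next fix an integer $k$. There are at most $V^p$ cycles of length $p$, so by (26) the graphs containing a cycle of length at most $3k$ contribute $O_k(1)$. Equation (26) also gives $\sum_G|G|\,\mathbb Ef_G^2=O(V)$, so the graphs with more than $V/6$ edges contribute $O(1)$.

Every remaining graph has at most $V/6$ non-isolated vertices, and its shortest cycle is chordless and longer than $3k$. Taking every third edge of that cycle gives $k$ disjoint edges, with no other edge of $G$ among their endpoints. Fix the labels of the other non-isolated vertices. The $2k$ endpoints are then placed in a set $\Omega$ of at least $5V/6$ free sites, independently up to an error $O(k^2/V)$.

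Under independent placement the average factorizes over the $k$ edges. Each factor has the form $|\Omega|^{-2}\sum_{i,j\in\Omega}\alpha_i\eta_{ij}\alpha'_j$ with $\alpha_i,\alpha_j'=\pm1$, so its modulus is at most $\|\eta\|/|\Omega|\le4/5$. The covariance (27) is therefore bounded in modulus by

$$O_k(1)+C\big[(4/5)^k+k^2/V\big]V^{1/3}.$$

Letting $V\to\infty$ and then $k\to\infty$ shows that it is $o(V^{1/3})$. The choice $\varphi(y)=y$ gives the variance of $\Delta$, and the trigonometric choices factorize the joint characteristic function. Along any sequence of shapes with $V\to\infty$, we obtain

$$
\boxed{\ \beta^2\delta F^2=(2c_\beta+o(1))\,V^{1/3},\qquad V^{-1/6}\Delta\ \xrightarrow{\ \text{law}\ }\ W-W',\ } \tag{28}
$$

where $W'$ is an independent copy of $W$.

Equations (20), (21) and (28) establish, for these models, the shape independence proposed in Ref. [2], and extend it from the variance to the distribution. For infinite range, $\theta=d/6$ and the amplitude is twice the SK variance. For $d=1$ this is the value predicted in Ref. [4]. Equation (20) also shows that the mean-field contribution to the interface is nonzero. It begins at sixth order in the replica number, so an expansion to second order cannot detect it.

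We have not proved $\mu=1/6$ for the model (2), where we have only the bounds (25). Nor do our estimates reach $L\to\infty$ at fixed $N$, or the nearest-neighbor model, although the log-concavity of $T$ holds for that model too, with Gaussian bonds in any dimension. The window in (20) does suggest where the volume law should end. Typical samples correspond to $n\sim\mathcal N^{-1/6}$, which lies well inside the window when $\mathcal N\gg L^6$. For cubes at fixed $N$ this is the condition $d>6$. That last step is an extrapolation, and proving it would require finite-size errors per spin that decrease with the total volume.

**References**

[1] D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986); Phys. Rev. B **38**, 386 (1988).

[2] T. Aspelmeier, M. A. Moore and A. P. Young, Phys. Rev. Lett. **90**, 127202 (2003).

[3] T. Aspelmeier, A. Billoire, E. Marinari and M. A. Moore, arXiv:0711.3445.

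[4] T. Aspelmeier, W. Wang, M. A. Moore and H. G. Katzgraber, Phys. Rev. E **94**, 022116 (2016).

[5] I. Kondor, J. Phys. A **16**, L127 (1983); G. Parisi and T. Rizzo, Phys. Rev. Lett. **101**, 117205 (2008).

[6] P. Lopatto, arXiv:2607.11756.

[7] P. M. Aronow and P. Lopatto, arXiv:2609.09103.

[8] OpenAI, *The low-temperature Sherrington–Kirkpatrick free-energy limiting law*, preprint, github.com/openai/math (2026).

[9] C. M. Newman and D. L. Stein, arXiv:cond-mat/0301403; H. Wang, K. Zhu and M. Chueng, arXiv:2607.18326.

[10] L.-P. Arguin, C. M. Newman, D. L. Stein and J. Wehr, J. Stat. Phys. **156**, 221 (2014).

[11] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); Probab. Theory Relat. Fields **161**, 817 (2015).

[12] J.-C. Mourrat, *Un-inverting the Parisi formula*, arXiv:2308.10715.

[13] F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Talagrand, Ann. Math. **163**, 221 (2006); J. Stat. Phys. **126**, 837 (2007).

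[14] S. Franz and F. L. Toninelli, arXiv:cond-mat/0408270.

[15] S. Franz, G. Parisi and M. A. Virasoro, J. Phys. I (France) **2**, 1869 (1992); arXiv:cond-mat/9405007.

[16] W.-K. Chen, arXiv:2311.08351.

[17] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[18] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987); S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014).
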